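\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\newcommand{\n}{\mathbf n}

\title[Non-discrete triangle groups via Galois conjugation]{Non-discreteness of complex hyperbolic $(p_1,p_2,p_3;p_4)$-triangle groups via Galois conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex hyperbolic triangle groups, discreteness, roots of unity. 51M10, 22E40}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Liao and Parker that a complex hyperbolic $(p_1,p_2,p_3;p_4)$-triangle group, with $3\le p_1\le p_2\le p_3\le p_4\le\infty$ and $R_1R_2R_3$ elliptic, is non-discrete apart from finitely many explicit exceptions. The proof needs no classification of rational sums of cosines. It also shows that one discrete group, $\Gamma(9,18,18;18)$, must be added to their list of exceptions.
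\end{abstract}

\maketitle

\section{Introduction}

Let $R_1,R_2,R_3\in\mathrm{SU}(2,1)$ be complex reflections of order two, with mirrors $C_1,C_2,C_3$. Suppose that the pairs $(C_2,C_3)$, $(C_3,C_1)$, $(C_1,C_2)$ and $(C_1,R_3(C_2))$ make complex angles $\pi/p_1$, $\pi/p_2$, $\pi/p_3$ and $\pi/p_4$, where $p_j$ is an integer, or $\infty$ for an asymptotic pair. Then $\langle R_1,R_2,R_3\rangle$ is the \emph{complex hyperbolic triangle group} $\Gamma(p_1,p_2,p_3;p_4)$. We ask when it can be discrete if $R_1R_2R_3$ is elliptic.

For ideal triangles, the corresponding question was raised by Goldman and Parker \cite{gp}. Schwartz \cite{sch} settled it by showing, through Galois conjugation, that an elliptic $R_1R_2R_3$ has infinite order. Pratoussevitch \cite{pra2} and Sun \cite{sun} extended his argument to triangles with one ideal vertex. For triangles without ideal vertices, Parker \cite{par2}, Monaghan \cite{mon}, and Parker and Sun \cite{ps} treated special families by another method, based on the work of Conway and Jones \cite{cj} on rational sums of cosines.

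Some of these groups are discrete. Thompson \cite{tho} and Deraux \cite{der} showed that the groups in part~(a) below are lattices, and those in part~(b) are normal subgroups of Livn\'e's lattices \cite{liv,par1}. Recently Liao and Parker \cite{lp2} took up the general case. Their argument combines the special families above, the tables of \cite{lp1}, and a case analysis based on Monaghan's classification of rational sums of up to seven cosines. We prove their theorem, with one correction, without any of these ingredients.

\begin{thm}\label{thm}
Suppose that $3\le p_1\le p_2\le p_3\le p_4\le\infty$ and that $R_1R_2R_3$ is elliptic. Then $\Gamma(p_1,p_2,p_3;p_4)$ is non-discrete unless it is one of the following:
\begin{enumerate}
\item[(a)] $\Gamma(3,3,4;7)$, $\Gamma(3,3,5;5)$ or $\Gamma(4,4,4;5)$;
\item[(b)] $\Gamma(p,p,p;p)$ with $p\in\{5,7,8,9,10,12,18\}$;
\item[(c)] $\Gamma(9,18,18;18)$.
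\end{enumerate}
\end{thm}

Theorem~1.1 of \cite{lp2} allows only the Deraux lattice, the Thompson groups and normal subgroups of Livn\'e's lattices as exceptions. In that form it is false, because (c) cannot be omitted.

\begin{prop}\label{prop-new}
The group $\Gamma(9,18,18;18)$ is a subgroup of $\Gamma(18,18,18;18)$, hence discrete, and its element $R_1R_2R_3$ is elliptic. It is not isomorphic to any group in \textup{(a)} or \textup{(b)}, and it is not a normal subgroup of a Livn\'e lattice.
\end{prop}

Thus Theorem~\ref{thm} is sharp, and for every other quadruple it gives exactly the conclusion of \cite{lp2}. The extra group is missed in Section~6 of \cite{lp2}, where the terms $-\cos(2\pi/p_3)$ and $-\cos(2\pi/p_4)$ of the trace equation are taken to lie in subsums of value $1/2$. For this group they lie in the vanishing subsums $\cos\frac{\pi}{9}-\cos\frac{\pi}{9}$ and $\cos\frac{2\pi}{9}+\cos\frac{4\pi}{9}-\cos\frac{\pi}{9}$. The application to Schwartz's conjecture on groups of Type~B \cite[Corollary~1.2]{lp2} is unaffected, since groups with $p_1<10$ have Type~A \cite{gro}.

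Our proof returns to Schwartz's idea of finding an inequality that holds for all Galois conjugates and averaging it. The new point is Lemma~\ref{lem-key}, which supplies such inequalities when there is no ideal vertex. It is in the spirit of the interlacing criterion of Beukers and Heckman \cite{bh}. We apply it one prime at a time, as is usual for relations among roots of unity \cite{cj}. At the prime $2$ we use the conjugations $\zeta\mapsto-\zeta$ and $\zeta\mapsto\pm\zeta^2$, a device taken from Beukers and Smyth \cite{bs}.

Section~\ref{sec-back} contains the background and Lemma~\ref{lem-key}, and Section~\ref{sec-out} outlines the proof. Sections~\ref{sec-small} and~\ref{sec-large} treat $p_1<p_4$, for $p_1\le7$ and $p_1\ge8$ respectively. Section~\ref{sec-line} deals with the remaining groups and proves Proposition~\ref{prop-new}.

\section{Background}\label{sec-back}

\subsection{Complex hyperbolic space}
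Give $\mathbb C^3$ the Hermitian form $\langle\mathbf z,\mathbf w\rangle=z_1\overline w_1+z_2\overline w_2-z_3\overline w_3$. The space $\mathbf H^2_{\mathbb C}$ consists of the negative lines. An element of $\mathrm{SU}(2,1)$ is \emph{elliptic} if it fixes a point of $\mathbf H^2_{\mathbb C}$. It is then diagonalisable with eigenvalues of modulus one, and it has finite order if it lies in a discrete group. By \cite[Theorem~6.2.4]{gol}, its trace $\tau$ satisfies
\begin{equation}\label{eq-gold}
|\tau|^4-8\re(\tau^3)+18|\tau|^2-27\le0 .
\end{equation}
If $\langle\n,\n\rangle=2$, the complex reflection of order two with \emph{polar vector} $\n$ is $\mathbf z\mapsto-\mathbf z+\langle\mathbf z,\n\rangle\n$. Two mirrors with such polar vectors $\n,\n'$ make the angle $\phi$ when $|\langle\n,\n'\rangle|=2\cos\phi$.

\subsection{Complex hyperbolic $(p_1,p_2,p_3;p_4)$-triangle groups}
Let $\n_j$ be a polar vector of $R_j$, normalised as above. As in \cite{lp2}, the triangle is non-degenerate, that is, $\n_1,\n_2,\n_3$ form a basis. Put
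\[
\gamma_j=2\pi/p_j,\qquad x_j=2\cos\gamma_j,\qquad a_j=2+x_j=4\cos^2(\pi/p_j),
\]
and let $\tau=\tr(R_1R_2R_3)$ and $Z=\langle\n_3,\n_2\rangle\langle\n_2,\n_1\rangle\langle\n_1,\n_3\rangle$. Expanding $\tau$ and $a_4=|\langle R_3\n_2,\n_1\rangle|^2$ gives the standard formulae (see \cite{pra1,kpt})
\begin{equation}\label{eq-Z}
|Z|^2=a_1a_2a_3,\qquad 2\re Z=a_1a_2+a_3-a_4,\qquad \tau=Z-a_1-a_2-a_3+3 .
\end{equation}
So the $p_j$ determine $Z$ up to complex conjugation. They therefore determine the three generators up to a holomorphic or antiholomorphic isometry. The number $Y=a_1a_2-\overline Z$ satisfies
\begin{equation}\label{eq-Y}
Y=\tau+a_1+a_2+a_4-3,\qquad |Y|^2=a_1a_2a_4 .
\end{equation}
The Gram determinant of the $\n_j$ is $8+2\re Z-2(a_1+a_2+a_3)$, and it is negative. Calling it $-\Delta$, we have
\begin{equation}\label{eq-Delta}
\Delta=-2-2\re\tau=x_3+x_4-x_1x_2>0 .
\end{equation}
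If $p_1\ge6$ then $\Delta-x_4(2-x_1)=(x_3-x_2)+(x_1-1)(x_4-x_2)\ge0$, so
\begin{equation}\label{eq-lower}
\Delta\ge x_4(2-x_1)\qquad(p_1\ge6).
\end{equation}

\begin{lem}\label{lem-euclid}
Suppose that $\beta_1+\beta_2+\beta_3\equiv\pi\pmod{2\pi}$ and $\sum\cos\beta_j>1$. Then either the $\beta_j$ or the $-\beta_j$ are congruent modulo $2\pi$ to the angles of a Euclidean triangle.
\end{lem}

\begin{proof}
Take $\beta_j\in[-\pi,\pi]$. The sum is not $\pm3\pi$, so after a common change of sign it is $\pi$. Then $4\prod\sin(\beta_j/2)=\sum\cos\beta_j-1>0$. If two of the $\beta_j$ were negative, the third would exceed $\pi$. So all three are positive.
\end{proof}

Suppose that $R_1R_2R_3$ is elliptic, and write its eigenvalues as $-e^{i\beta_j}$. By \eqref{eq-Delta} and Lemma~\ref{lem-euclid}, after applying complex conjugation if necessary, we may assume that
\[
0<\beta_1\le\beta_2\le\beta_3,\qquad \beta_1+\beta_2+\beta_3=\pi .
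\]
The $\beta_j$ are not all equal: otherwise $R_1R_2R_3$ would be scalar, and $R_2R_3$ would act as an involution. So $\beta_3>\pi/3$. Since $\Delta=2\sum\cos\beta_j-2$ and $\cos\beta_1+\cos\beta_2\le2\sin(\beta_3/2)$, we obtain
\begin{equation}\label{eq-upper}
\Delta\le y(2-y)<1,\qquad\text{where } y=2\sin(\beta_3/2)>1 .
\end{equation}
This bound decreases as $\beta_3$ increases.

\subsection{Galois conjugates}
Suppose now that $R_1R_2R_3$ has finite order. By the \emph{order} of an angle $\theta$ we mean the order of $e^{i\theta}$, and $\|\theta\|\in[0,\pi]$ denotes the distance from $\theta$ to $2\pi\mathbb Z$. Let $N$ be the least common multiple of the orders of the five angles
\[
\beta_1,\quad\beta_2,\quad\beta_3,\quad\gamma_1,\quad\gamma_4 .
\]
It is even, because $\sum\beta_j=\pi$.

\begin{lem}\label{lem-key}
Suppose that $p_1<p_4$, and let $k$ be prime to $N$. Then
\begin{equation}\label{eq-sum}
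\cos k\beta_1+\cos k\beta_2+\cos k\beta_3\ge2\cos k\gamma-1\qquad\text{for }\gamma=\gamma_1,\gamma_4,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(T)] Either the $k\beta_j$ or the $-k\beta_j$ are congruent modulo $2\pi$ to the angles of a Euclidean triangle, and $\|k\gamma_1\|,\|k\gamma_4\|\le\min_j\|k\beta_j\|<\pi/3$.
\item[(I)] Both $\|k\gamma_1\|$ and $\|k\gamma_4\|$ lie in the closed interval bounded by the two largest of the three numbers $\|k\beta_j\|$.
\end{enumerate}
\end{lem}

We call $k$ \emph{triangular} if (T) holds.

\begin{proof}
The numbers in \eqref{eq-Y} lie in a cyclotomic field containing $e^{2\pi i/N}$. Apply an automorphism sending $e^{2\pi i/N}$ to $e^{2\pi ik/N}$, and in this proof use the same letters for the images. The automorphism commutes with complex conjugation, so \eqref{eq-Y} still holds, now with
\[
\tau=-\sum e^{ik\beta_j},\qquad a_1=2+2\cos k\gamma_1,\qquad a_4=2+2\cos k\gamma_4,\qquad a_1\ne a_4,\qquad a_2>0 .
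\]
For real $t$ put $\eta=e^{it}$ and $s=2+2\cos t=|1+\eta|^2=2\re(1+\eta)$. Define
\[
h(t)=s(3-s)-2\re\bigl((1+\eta)\tau\bigr)=-\eta^{-2}(\eta+1)\prod_j(\eta-e^{ik\beta_j}).
\]
The two expressions agree because the product equals $\eta^3+\tau\eta^2+\overline\tau\eta+1$. They give, respectively,
\begin{align}
h(t)+h(-t)&=2s\Bigl(1-2\cos t+\sum\cos k\beta_j\Bigr),\label{eq-hsum}\\
h(t)\,h(-t)&=8s\prod(\cos t-\cos k\beta_j).\label{eq-hprod}
\end{align}
Expanding the left-hand side below by means of \eqref{eq-Y}, we find that
\begin{equation}\label{eq-key}
\frac{1}{a_2}\bigl|Y-(1+\overline\eta)a_2\bigr|^2=(a_1-s)(a_4-s)+h(t).
\end{equation}

Let $U$ be the non-empty open interval between $\|k\gamma_1\|$ and $\|k\gamma_4\|$. For $t\in U$ we have $(a_1-s)(a_4-s)<0$, so \eqref{eq-key} gives $h(t)>0$ and $h(-t)>0$. Letting $t$ tend to the ends of $U$, we get \eqref{eq-sum} from \eqref{eq-hsum}. By \eqref{eq-hprod}, no $\|k\beta_j\|$ lies in $U$, and either two or none of them lie to its left. If two do, then (I) holds. If none do, then $h$ has no zero between $0$ and $U$, so $h(0)=4(\sum\cos k\beta_j-1)$ is positive. Lemma~\ref{lem-euclid} then gives a triangle, which is not equilateral since the $e^{ik\beta_j}$ are not all equal. So (T) holds.
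\end{proof}

\section{Outline of the proof of Theorem~\ref{thm}}\label{sec-out}

Suppose that the group is discrete and $R_1R_2R_3$ is elliptic. Then $R_1R_2R_3$ has finite order, and this is all that the first two steps use.

\medskip
\emph{Step 1: $p_1<p_4$ and $p_1\le7$.} The bounds on $\Delta$, together with one use of \eqref{eq-gold}, leave only the groups in (a). This is Proposition~\ref{prop-small}.

\medskip
\emph{Step 2: $8\le p_1<p_4$.} We apply Lemma~\ref{lem-key} with $k=1+N/2$, with $k=2+N/2$, and with $k\equiv1\pmod{N/\ell}$ for odd primes $\ell$. This shows that $\beta_1=2\pi/p_1$ and that another $\beta_j$ equals $\pi/2\pm\pi/p_4$. Only $\Gamma(9,18,18;18)$ and $\Gamma(10,30,30;30)$ remain. This is Proposition~\ref{prop-large}.

\medskip
\emph{Step 3: $\Gamma(p,p,p;p)$ and $\Gamma(10,30,30;30)$.} In these groups $R_1$ and $R_2R_3$ preserve a complex geodesic. Discreteness of their action on it leaves only the groups in (b). This is Proposition~\ref{prop-line}, and it completes the proof.

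\section{The case $p_1<p_4$ and $p_1\le7$}\label{sec-small}

\begin{prop}\label{prop-small}
If $p_1<p_4$, $p_1\le7$ and $R_1R_2R_3$ has finite order, then the group is $\Gamma(3,3,4;7)$, $\Gamma(3,3,5;5)$ or $\Gamma(4,4,4;5)$.
\end{prop}

\begin{proof}
We have $0<\Delta<1$. For $p=3,\dots,9$ the values of $2\cos(2\pi/p)$ are
\[
-1,\quad0,\quad0.618\ldots,\quad1,\quad1.246\ldots,\quad1.414\ldots,\quad1.532\ldots .
\]
If $p_1=6$ or $7$, then \eqref{eq-lower} gives $\Delta>1$. If $p_1=5$, then $x_3\ge x_1x_2$ gives $\Delta\ge x_4\ge1$. If $p_1=4$, then $\Delta=x_3+x_4$, which forces $(p_3,p_4)=(4,5)$.

Let $p_1=3$. Then $k=1$ is not triangular, so Lemma~\ref{lem-key} gives $\beta_3\ge\gamma_1=2\pi/3$. By \eqref{eq-upper},
\[
0<\Delta=x_2+x_3+x_4\le2\sqrt3-3<1/2 .
\]
Hence $p_2=3$, and $(p_3,p_4)$ is $(5,5)$, $(4,7)$ or $(4,8)$. In the last case \eqref{eq-Z} gives $2\re\tau=-1-\sqrt2$ and $|\tau|^2=2+\sqrt2$. The left-hand side of \eqref{eq-gold} is then $6\sqrt2-5>0$, a contradiction.
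\end{proof}

\section{The case $8\le p_1<p_4$}\label{sec-large}

\begin{prop}\label{prop-large}
If $8\le p_1<p_4$ and $R_1R_2R_3$ has finite order, then the group is $\Gamma(9,18,18;18)$ or $\Gamma(10,30,30;30)$.
\end{prop}

We assume these hypotheses throughout the section.

\subsection{Technical lemmas}
First, $k=1$ is triangular. Otherwise $\beta_2\le\gamma_4$, so $\beta_3\ge\pi-2\gamma_4$, and \eqref{eq-upper} gives $\Delta\le x_4(2-x_4)$, contrary to \eqref{eq-lower}.

Next, $p_4<\infty$. Otherwise $\|k\gamma_4\|=0<\|k\beta_j\|$, so every $k$ prime to $N$ is triangular. Then all primitive $p_1$-th roots of unity have real part greater than $1/2$, whereas their sum is $0$ or $\pm1$. We conclude that
\[
0<\gamma_4<\gamma_1\le\beta_1 .
\]

In this subsection, $\gamma=2\pi/p$ denotes either of $\gamma_1,\gamma_4$, \emph{subject to the condition $\gamma<\beta_1$}. Thus $\gamma=\gamma_4$ is always allowed. Every $\beta_j$ lies in $(\gamma,\pi-2\gamma)$. In particular $\gamma\not\equiv\pm\beta_j$, and so $\|k\gamma\|\ne\|k\beta_j\|$ for $k$ prime to $N$. Lemma~\ref{lem-key} therefore gives the following rule for all such $k$.
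\begin{equation}\label{star}\tag{$*$}
\text{\emph{Some $\|k\beta_j\|$ exceeds $\|k\gamma\|$. If two of them do, then $k$ is triangular.}}
\end{equation}
We say that $k$ \emph{fixes} $\theta$ if $k\theta\equiv\theta\pmod{2\pi}$. If $k$ fixes all five angles, then $k\equiv1\pmod N$.

\begin{lem}\label{lem-four}
$N$ is not divisible by $4$. In particular $p_1\ge9$.
\end{lem}

\begin{proof}
Otherwise $k=1+N/2$ is prime to $N$, and multiplication by $k$ adds $0$ or $\pi$ to each of the five angles. So every $\|k\beta_j\|$ lies in $(\gamma_4,\pi-\gamma_4)$, while $\|k\gamma_4\|$ is $\gamma_4$ or $\pi-\gamma_4$. By \eqref{star}, it is $\gamma_4$ and $k$ is triangular. Then $\|k\gamma_1\|<\pi/3$, so $k$ fixes $\gamma_1$ as well as $\gamma_4$. The numbers $\sin k\beta_j$ all have the same sign, so $k$ adds $\pi$ to all of the $\beta_j$ or to none. The former is impossible, as $\sum k\beta_j\equiv\pi$. So $k$ fixes all five angles, a contradiction.
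\end{proof}

Call an angle \emph{even} or \emph{odd} according to its order. As $N/2$ is odd, multiplication by $N/2$ sends each of our five angles to $\pi$ if it is even, and to $0$ if it is odd. Since $\sum\beta_j=\pi$, either one or three of the $\beta_j$ are even.

\begin{lem}\label{lem-two}
\leavevmode
\begin{enumerate}
\item[(a)] If $\gamma$ is even, then exactly one of $\beta_1,\beta_2,\beta_3$ is even, and $|\beta_j-\pi/2|<\gamma$ for some $j$.
\item[(b)] If $\gamma$ is odd, then all the $\beta_j$ are even.
\item[(c)] In both cases $\beta_3<\pi/2+\gamma$.
\end{enumerate}
For any triangular $k'$, the same statements hold with $\|k'\gamma\|$ in place of $\gamma$ and the $\|k'\beta_j\|$, in increasing order, in place of the $\beta_j$.
\end{lem}

\begin{proof}
We use only the orders of the angles, the alternative (T) or (I) for their multiples, and the facts that $\sum\beta_j=\pi$ and $0<\gamma<\beta_1$. All of these persist when each of the five angles $\theta$ is replaced by $\|k'\theta\|$ with $k'$ triangular. So the last assertion will follow from the others.

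Take $k=2+N/2$, which is prime to $N$. Then $k\theta\equiv2\theta$ for odd $\theta$, and $k\theta\equiv2\theta-\pi$ for even $\theta$.

(a) Here $\|k\gamma\|=\pi-2\gamma$, so \eqref{star} gives $\|k\beta_j\|>\pi-2\gamma$ for some $j$. As $|2\beta_j-\pi|<\pi-2\gamma$, this $\beta_j$ is odd, and the inequality says that $|\beta_j-\pi/2|<\gamma$.

(b) Here $\|k\gamma\|=2\gamma$. Suppose that two of the $\beta_j$ are odd. Both satisfy $\|k\beta_j\|=\|2\beta_j\|>2\gamma$, so $k$ is triangular and $2\gamma<\pi/3$. Replace each angle $\theta$ by $\|k\theta\|$ and repeat. This gives $2^n\gamma<\pi/3$ for all $n$, which is absurd.

(c) Suppose that $\beta_3\ge\pi/2+\gamma$. Then $\beta_1,\beta_2<\pi/2-\gamma$. So $\gamma$ is odd by (a), and all the $\beta_j$ are even by (b). For $j=1,2$ we have $k\beta_j\equiv2\beta_j-\pi\in(-\pi,-2\gamma)$, so $k$ is triangular by \eqref{star}. But $\sin k\beta_1<0<\sin k\beta_3$, which contradicts (T).
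\end{proof}

\begin{lem}\label{lem-odd}
One of the following holds:
\begin{enumerate}
\item[(i)] $N=\lcm(2,p)$;
\item[(ii)] $N=3\lcm(2,p)$, and $3$ divides the order of each $\beta_j$ but divides neither $p_1$ nor $p_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) fails, and let $\ell$ be any prime factor of $N/\lcm(2,p)$. It is odd by Lemma~\ref{lem-four}. For $t\in\mathbb Z/\ell$ put $k_t=1+tN/\ell$, and call $t$ \emph{good} if $k_t$ is prime to $N$. At most one $t$ fails to be good, and all are good if $\ell^2\mid N$. For each of the five angles,
\[
k_t\theta\equiv\theta+2\pi m(\theta)t/\ell\pmod{2\pi},\qquad\text{where } m(\theta)=N\theta/2\pi\in\mathbb Z/\ell .
\]
We have $m(\gamma)=0$. By the definition of $N$, the five residues $m(\theta)$ are not all zero.

\smallskip
\emph{No $m(\beta_j)$ is zero.} Suppose that $m(\beta_j)=0$, and let $t$ be good. Then $k_t$ fixes $\gamma$ and $\beta_j$. The images of the other two $\beta$'s have sum congruent to $\pi-\beta_j\in(2\gamma,\pi)$, so one of them is at distance more than $\gamma$ from $2\pi\mathbb Z$. By \eqref{star}, $k_t$ is triangular, and the sign in (T) is positive since $\beta_j$ is fixed. Hence, modulo $2\pi$,
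\[
k_t\gamma_1,\ k_t\gamma_4\in(-\pi/3,\pi/3),\qquad k_t\beta_1,\ k_t\beta_2,\ k_t\beta_3\in(\gamma,\gamma+\pi/2),
\]
the latter by Lemma~\ref{lem-two}(c) with $k'=k_t$. But if $m(\theta)\ne0$, the points $k_t\theta$ with $t$ good include $\ell-1$ vertices of a regular $\ell$-gon. These do not fit in an open arc of length $2\pi/3$, so we have a contradiction.

\smallskip
\emph{We have $\ell=3$ and $9\nmid N$.} By the previous paragraph, the function $r(t)=\sum_j\cos k_t\beta_j$ has mean zero on $\mathbb Z/\ell$. For good $t$, on the other hand, \eqref{eq-sum} gives
\[
r(t)\ge2\cos\gamma-1\ge2\cos(2\pi/9)-1>1/2 .
\]
So some $t_0$ is not good, and $\ell^2\nmid N$. Suppose that $\ell\ge5$. Choose $c\in\{1,2\}$ such that $m(\beta_j)=\pm c$ for at most one $j$, and put
\[
w(t)=1-\cos\bigl(2\pi c(t-t_0)/\ell\bigr).
\]
This weight is non-negative, has mean $1$ and vanishes at $t_0$. So the mean of $wr$ exceeds $1/2$. By orthogonality of characters, however, the mean of $w(t)\cos k_t\beta_j$ is zero unless $m(\beta_j)=\pm c$, in which case it is at most $1/2$. This contradiction shows that $\ell=3$.

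\smallskip
Thus $N=3\lcm(2,p)$, and $m(\theta)\ne0$ exactly when $3$ divides the order of $\theta$. It remains to show that $m(\gamma_1)=m(\gamma_4)=0$. Take the good $t\ne0$. For $j=1,2$ we have $\beta_j<(\pi-\gamma)/2$, so
\[
\|k_t\beta_j\|\ge2\pi/3-\beta_j>\pi/6+\gamma/2>\gamma .
\]
By \eqref{star}, $k_t$ is triangular. It therefore keeps $\gamma_1$ and $\gamma_4$ in $(-\pi/3,\pi/3)$, and so it cannot shift either of them by $\pm2\pi/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-large}}
Suppose that $\gamma_1<\beta_1$, so that the lemmas apply to both $\gamma_1$ and $\gamma_4$. If (ii) of Lemma~\ref{lem-odd} holds for one of them, then (i) fails for the other. So in either case $\lcm(2,p_1)=\lcm(2,p_4)$. By Lemma~\ref{lem-two}(a) and (b), $p_1$ and $p_4$ have the same parity. Hence $p_1=p_4$, a contradiction. Therefore
\[
\beta_1=\gamma_1 .
\]

Now $\beta_1$ has order $p_1$, which excludes (ii). So $N=\lcm(2,p_4)$. If $p_4$ is odd, choose an odd $k\equiv(p_4-1)/2\pmod{p_4}$. Then $\|k\gamma_4\|=\pi-\pi/p_4$, and the $\|k\beta_j\|$ are multiples of $\pi/p_4$ other than $\pi$. This contradicts \eqref{star}. So $p_4=N\equiv2\pmod4$, and $p_4\ge2p_1\ge18$ since $p_1\mid N$. The $\beta_j$ are multiples of $\gamma_4$, while $\pi/2$ is an odd multiple of $\gamma_4/2$. By Lemma~\ref{lem-two}(a), we conclude that
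\[
\beta_1=2u,\qquad\{\beta_2,\beta_3\}=\Bigl\{\frac\pi2+v,\ \frac\pi2-2u-v\Bigr\},\qquad\text{where } u=\frac{\pi}{p_1},\quad v=\pm\frac{\pi}{p_4}.
\]

Take $k=1$ and $t=\gamma_1=\beta_1$ in \eqref{eq-key}. The right-hand side vanishes, so $Y=(1+e^{-2iu})a_2$. The second equation of \eqref{eq-Y} then gives $a_2=a_4$, that is, $p_2=p_3=p_4$. The first gives
\[
e^{i\beta_2}+e^{i\beta_3}=(1-e^{-2iu})(a_4-1).
\]
Taking absolute values, we obtain
\begin{equation}\label{eq-uv}
\cos(u+v)=(1+2\cos2v)\sin u .
\end{equation}
Equivalently, $\cot u=g(v)$, where
\[
g(v)=\frac{1+2\cos2v+\sin v}{\cos v},\qquad g'(v)=\frac{1-5\sin v+4\sin^3v}{\cos^2v}.
\]
On $|v|\le\pi/18$ we have $|\sin v|<1/5$, so $g$ is strictly increasing there. Also $g(\pi/18)<3.3<\cot(\pi/11)$. Hence $p_1$ is $9$ or $10$, and in each case \eqref{eq-uv} has at most one solution $v$ in this range.

For $p_1=9$ the solution is $v=-\pi/18$, since $\sin\frac\pi9+\sin\frac{2\pi}9=\cos\frac\pi{18}$. For $p_1=10$ it is $v=\pi/30$, since the right-hand side of \eqref{eq-uv} is then
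\[
\sin\frac\pi{10}+\frac12+\sin\frac\pi{30}=\cos\frac\pi5+\cos\frac{7\pi}{15}=\cos\frac{2\pi}{15}.
\]
This proves Proposition~\ref{prop-large}. \qed

\section{The case $p_2=p_3=p_4$}\label{sec-line}

Let $5\le p\le q<\infty$, and put $u=\pi/p$ and $v=\pi/q$. Consider the polar vectors
\begin{equation}\label{eq-model}
\n_1=\bigl(2\cos v,\ 0,\ \sqrt{2\cos2v}\bigr),\qquad\n_2=(1,1,0),\qquad\n_3=(e^{iu},e^{-iu},0).
\end{equation}
Since $R_3\n_2=(e^{2iu},e^{-2iu},0)$, they define $\Gamma(p,q,q;q)$. Both $R_1$ and $R_2R_3=\mathrm{diag}(e^{-2iu},e^{2iu},1)$ preserve the complex geodesic $L=\{z_2=0\}$, which is also used in \cite[Section~6]{lp2}. We identify $L$ with the unit disc, of curvature $-1$, through the coordinate $z_1/z_3$.

On $L$, the map $R_2R_3$ is a rotation through $2u$ about $0$. The map $R_1$ acts on $(z_1,z_3)$ by
\[
\begin{pmatrix}\cosh d&-\sinh d\\ \sinh d&-\cosh d\end{pmatrix},\qquad\cosh d=1+2\cos2v,
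\]
so it is a half-turn about a point at distance $d$ from $0$. Suppose that some $\psi\in(0,\pi/2)$ satisfies
\begin{equation}\label{eq-psi}
\cos\psi=\cosh d\,\sin u=(1+2\cos2v)\sin u .
\end{equation}
Then the two centres are vertices of a hyperbolic triangle with angles $u,\pi/2,\psi$. The group $\langle R_1,R_2R_3\rangle$ acts on $L$ as the \emph{rotation group} of this triangle, generated by the rotations about its vertices through twice its angles. The pointwise stabiliser of $L$ is compact, so the rotation group is discrete whenever $\Gamma(p,q,q;q)$ is.

The next lemma is a special case of a theorem of Knapp \cite{kna}. We deduce it from J\o rgensen's inequality \cite{jor}: if $A,B\in\mathrm{SL}(2,\mathbb R)$ generate a non-elementary discrete group, then $|\tr^2A-4|+|\tr[A,B]-2|\ge1$.

\begin{lem}\label{lem-knapp}
If a hyperbolic triangle with positive angles $u,\pi/2,\psi$ has a discrete rotation group, then $\pi/\psi\in\mathbb Z$ or $\psi=2u$.
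\end{lem}

\begin{proof}
The side opposite $u$ has length $b$, where $\cosh b=\cos u/\sin\psi$. By discreteness, $\psi=m\pi/n$ with $m,n$ coprime and $n>2m$. The group contains the rotation $A$ through $2\pi/n$ about one end of this side, and the half-turn $B$ about the other. For this pair J\o rgensen's inequality reads $4\sin^2(\pi/n)(1+\sinh^2b)\ge1$, that is,
\[
\frac{\sin(m\pi/n)}{\sin(\pi/n)}\le2\cos u .
\]
If $m\ge3$, then $n\ge7$ and the left-hand side is at least $1+2\cos(2\pi/7)>2$. So $m\le2$. In particular, $2\pi/\psi\in\mathbb Z$ for every triangle as in the statement.

Suppose that $m=2$. Then $n\ge5$ and $\cos(\pi/n)\le\cos u$. The bisector of the angle $\psi$ cuts off a triangle with angles $\pi/n,\pi/2,\psi'$ and rotation group $\langle A,B\rangle$. So $2\pi/\psi'\in\mathbb Z$. Moreover,
\[
\frac12\le\cos\psi'=\cosh b\,\sin\frac\pi n=\frac{\cos u}{2\cos(\pi/n)}<\frac1{2\cos(\pi/5)}<\cos\frac{2\pi}7 .
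\]
Hence $\psi'=\pi/3$, and so $u=\pi/n=\psi/2$.
\end{proof}

Part (a) of the following result is due to Parker \cite{par2}, and part (b) to Liao and Parker \cite{lp2}.

\begin{prop}\label{prop-line}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Gamma(p,p,p;p)$ is discrete and $R_1R_2R_3$ is elliptic, then $p\in\{5,7,8,9,10,12,18\}$.
\item[(b)] $\Gamma(10,30,30;30)$ is non-discrete.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\Delta=x_1(2-x_1)$ lies in $(0,1)$, either $p=5$ or $7\le p<\infty$. In the latter case \eqref{eq-psi} reads $\cos\psi=\sin3u$, so $\psi=\pi/2-3\pi/p$. By Lemma~\ref{lem-knapp}, either $p=10$ or $\pi/\psi=2+12/(p-6)$ is an integer. So $p-6$ divides $12$.

(b) Comparing \eqref{eq-psi} with \eqref{eq-uv} gives $\psi=\pi/10+\pi/30=2\pi/15$. As $u=\pi/10$, Lemma~\ref{lem-knapp} shows that the rotation group is not discrete.
\end{proof}

Theorem~\ref{thm} is now proved. It remains to justify the extra exception.

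\begin{proof}[Proof of Proposition~\ref{prop-new}]
Let $H=\Gamma(9,18,18;18)$. In \eqref{eq-model} with $p=q=18$, replacing $\n_3$ by $R_3\n_2$ gives \eqref{eq-model} with $(p,q)=(9,18)$. So $H$ is the subgroup $\langle R_1,R_2,R_3R_2R_3\rangle$ of the discrete group $\Gamma(18,18,18;18)$. From now on the $R_j$ denote the generators of $H$. Equation \eqref{eq-psi} holds with $\psi=\pi/18$, so $R_1R_2R_3$ acts on $L$ as a rotation and is elliptic.

To distinguish $H$ from the other groups we reduce modulo $3$. Put $\zeta=e^{i\pi/9}$ and multiply $\n_1$ by $e^{i\pi/18}$. Then
\[
\langle\n_1,\n_2\rangle=1+\zeta,\qquad\langle\n_1,\n_3\rangle=1+\overline\zeta,\qquad\langle\n_2,\n_3\rangle=\zeta+\overline\zeta .
\]
So $H$ has entries in $\mathbb Z[\zeta]$ in the basis $\n_1,\n_2,\n_3$, and we may apply the ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_3$ with $\zeta\mapsto-1$. Cube roots of unity reduce to $1$, so what follows is equally valid in $\mathrm{PU}(2,1)$. The images of $R_2$ and $R_3$ generate $S_3$, and they commute with the image $\mathrm{diag}(1,-1,-1)$ of $R_1$. Thus $H$ maps onto $\mathbb Z/2\times S_3$.

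As $R_2R_3$ has odd order, $R_2$ and $R_3$ are conjugate in $H$. So $H$ has abelianisation $(\mathbb Z/2)^2$. Its three non-trivial characters are the composition factors of the reduced representation. One of them is the sign of a surjection $H\to S_3$. The character that is trivial on $R_2$ and $R_3$ is not of this form, since such a surjection would kill both of these involutions. Hence \emph{no automorphism of $H$ permutes the three characters cyclically}.

In $\Gamma(3,3,4;7)$ and $\Gamma(3,3,5;5)$ the three generators are conjugate, so the abelianisation is cyclic. The other groups in (a) and (b) have $p_1=p_2=p_3$, and so they have an automorphism permuting the generators cyclically. If such a group has abelianisation $(\mathbb Z/2)^2$, this automorphism permutes its non-trivial characters cyclically. So none of these groups is isomorphic to $H$.

Finally, a Livn\'e lattice $\Lambda$ is generated, up to scalars, by two matrices which have algebraic integer entries in a suitable basis, and one of which, $J$, has order three \cite{par1,pp}. Suppose that $H$ is normal in $\Lambda$. Reduce $\Lambda$ modulo a prime above $3$, and take the direct sum of the composition factors. By the theorems of Clifford and Brauer--Nesbitt, $H$ acts on this sum diagonally, through its three non-trivial characters. Since $J$ cannot permute these cyclically, it is diagonal too. A diagonal matrix with $J^3=I$ in characteristic $3$ is the identity. So the image of $\Lambda$ is cyclic, although it contains $(\mathbb Z/2)^2$. This is a contradiction.
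\end{proof}

\section{Tool use}
The arguments and the text were produced by an AI system. No step relies on machine computation.

\end{document}
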